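# Ground State and Excitation Spectrum of the High-Field Phases of a Quasi-One-Dimensional Superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong magnetic field is predicted to drive a quasi-1D superconductor through a cascade of vortex phases. These phases have so far been described with a trial lattice and close to $T_c$. Within the quantum limit approximation, we minimize the mean-field free energy over all periodic order parameters of the leading pairing channel. The triangular Josephson lattice is the unique minimum in the whole reentrant phase and at every temperature below $T_c$. In the adjacent phase, near $T_c$ and for $t_z/\omega_c\le5/4$, the unique minimum is rectangular, not triangular. We obtain the thermodynamics and the gap of both states in closed form, and show that a parity rule forces nodes in other lattices of the cascade.

---

A magnetic field confines electrons with an open Fermi surface to a few chains. Lebed' showed that this restores superconductivity at high field [1], and Dupuis, Montambaux and Sá de Melo found that a cascade of phases precedes the reentrant phase [2]. Dupuis then derived their thermodynamics and spectrum in the quantum limit approximation (QLA), which keeps only the Cooper-singular pairing terms [3]. He assumed a triangular lattice with a period of $N$ chains and optimized $N$ in an expansion around $T_c$. His later treatment beyond the QLA also uses a trial lattice and this expansion [4]. Whether these lattices are the equilibrium states was left open. Josephson lattices have been studied extensively in the Lawrence-Doniach model [5], which omits the quantum effects of the field, and a rectangular lattice has been considered for triplet pairing at very high field [6]. Recent optimality results for the triangular lattice [7] concern planar pair energies and the quartic lowest-Landau-level functional, and do not cover the present problem.

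In this letter, we remove the trial lattice. Let $\tilde t=t_z/\omega_c$ be the ratio of the interchain coupling to the orbital frequency. The pairing channels are labeled by an integer $n\ge0$. The leading one is $n=0$ (the reentrant phase) for $\tilde t\le0.9$, $n=1$ for $1\le\tilde t\le5/4$, and one of these two in between. We prove three statements about the free energy (4) below.

(i) For $n=0$, $0<\tilde t\le1$ and **every** $T<T_c$, the triangular lattice $N=2$ is the unique minimum.

(ii) For $n=1$ and $0.9\le\tilde t\le5/4$, the unique minimum to leading order in $T_c-T$ is a **rectangular** lattice. It lies strictly below the triangular lattice $N=4$ of Ref. [3].

(iii) Both states are fully gapped. In contrast, at any field, a lattice with $N/2+n$ even has nodes.

The minima are taken over order parameters of arbitrary period, and uniqueness is up to a global phase and translations. As in Ref. [3], we use the QLA, keep the leading channel, and neglect the Zeeman term and the screening of the field.

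The dispersion law is $v(|k_x|-k_F)+t_z\cos k_zc$, the local attraction is $\lambda$, and $\hbar=k_B=1$. With $G=-eHc$ and $\omega_c=vG$, the eigenstates on the sheet $\alpha=\pm$ are $e^{ik_xx}J_{l-m}(\alpha\tilde t)$, where $m$ labels the chains. Their energies are $v(\alpha k_x-k_F)+\alpha l\omega_c$ [3]. Write the order parameter as $\Delta(x,m)=\sum_Le^{-2iLGx}g_L(m-L)$, with $2L$ an integer. The QLA retains the pairing of a right mover $L+j$ with a left mover $L-j$ of equal energy. By Neumann's product formula [8], its amplitude is

$$
\hat\Delta_{L+j,L-j}=\sum_pJ_{j-p}(\tilde t)J_{j+p}(\tilde t)\,g_L(p)=\int_0^{2\pi}\frac{d\theta}{2\pi}J_{2j}(2\tilde t\cos\theta)\sum_pg_L(p)e^{2ip\theta}. \tag{1}
$$

Up to a factor $i^{2j}$, this is the Fourier representation of the kernel $e^{2i\tilde t\cos\theta\cos\theta'}$. The kernel annihilates odd functions. Whittaker's integral equation [8] states that its even eigenfunctions are the Mathieu functions with parameter $q=\tilde t^2$:

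$$
\int_0^{2\pi}\frac{d\theta'}{2\pi}e^{2i\tilde t\cos\theta\cos\theta'}\mathrm{ce}_n(\theta')=i^n\mu_n\,\mathrm{ce}_n(\theta),\qquad \sqrt2\,\mathrm{ce}_n(\theta)=\sum_{j\in\mathbb Z+n/2}u_je^{2ij\theta}. \tag{2}
$$

Here $\mu_n$ is real, $u_{-j}=u_j$ and $\sum u_j^2=1$. Since the kernel has unit modulus, $\sum_n\mu_n^2=1$. The $\mu_n^2$ are the eigenvalues of the matrix $V$ of Ref. [3], and the index $l_0$ used there is the parity of $n$. Channel $n$ becomes unstable at $T_n=1.13\,\Omega\exp[-1/\lambda N(0)\mu_n^2]$, where $\Omega$ is the cutoff and $N(0)$ the density of states, and $T_c=\max_nT_n$.

The general order parameter in this channel is $g_L(p)=\gamma_Lu_p/\mu_n$, with arbitrary complex $\gamma_L$ and $L\in\mathbb Z+n/2$. After a change of phase of the basis states, $\hat\Delta_{L+j,L-j}=\gamma_Lu_j$. The quasi-particle energies at band energy $\epsilon$ are the eigenvalues of $\pm(\epsilon^2+M)^{1/2}$, where $M=\hat\Delta\hat\Delta^\dagger$ has the elements

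$$
M_{l,l+2k}=\sum_ju_ju_{j+k}\,\gamma_{l-j}\bar\gamma_{l-j+k}. \tag{3}
$$

Let $\langle\cdots\rangle$ be the average over sites, $\mathrm{tr}$ the trace per chain, and $\rho_L=|\gamma_L|^2$. Then $\mathrm{tr}M=\langle\rho\rangle$, and the BCS free energy relative to the normal state is

$$
\frac F{N(0)}=\langle\rho\rangle\ln\frac T{T_n}+T\sum_\omega\int d\epsilon\;\mathrm{tr}\left[\frac M{\omega^2+\epsilon^2}-\ln\Big(1+\frac M{\omega^2+\epsilon^2}\Big)\right], \tag{4}
$$

with $\omega$ a Matsubara frequency. Keeping one channel is appropriate near $T_c$. It is also appropriate at any fixed $T/T_c$ in weak coupling, where the extra cost $\ln(T_c/T_{n'})$ of another channel diverges.

We need bounds on the ratios $r_j=-u_j/u_{j-1}$ for $n=0,1$ and $q\le25/16$. Mathieu's equation, with characteristic value $a$, gives the continued fraction $r_j=q/(4j^2-a-qr_{j+1})$ [8]. The variational principle gives $a\le0$ for $n=0$ and $a\le1+q$ for $n=1$, so the $r_j$ are positive and decrease with $j$. All decimal constants below are rounded bounds that follow from these relations.

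For $n=0$, put $r=r_1$. Then $a=-2qr$, so that

$$
r_j\le q/4j^2,\qquad r(4/q+2r-r_2)=1,\qquad \mu_0=(1+2r+2rr_2+\cdots)^{-1}. \tag{5}
$$

The last equality is (2) at $\theta=\pi/2$. We find $r\le0.19$, $0.228$ and $0.323$ for $q\le0.81$, $1$ and $25/16$ respectively. Hence $\mu_0^2>1/2$ for $\tilde t\le0.9$, and $\mu_0^2>1/3$ for $\tilde t\le5/4$. For $q\ge1$ we have $r\ge0.224$ and $r_2\ge0.06$, which gives $\mu_0<0.679$.

For $n=1$, put $r=r_{3/2}$. Then $a=1+q-qr$, and the derivative of (2) at $\pi/2$ yields $\mu_1$:

$$
r_j\le\frac q{4j^2-3},\qquad r=\frac q{8-q+qr-qr_{5/2}},\qquad \mu_1=\frac{\tilde t}{1+3r+5rr_{5/2}+\cdots}\ge\frac{\tilde t\,(8-q)}{8+2q+0.24q^2}. \tag{6}
$$

The logarithm of the last expression is concave in $\ln\tilde t$. Its values at $\tilde t=0.9$, $1$ and $5/4$ show that $\mu_1>0.66$ on $[0.9,1]$ and $\mu_1>0.68$ on $[1,5/4]$. Together with $\sum\mu_n^2=1$, these bounds identify the leading channel as announced.

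We now prove (i). A further change of phases makes all $u_j$ positive. Put $w=u_1^2$ and $A_k=\sum_ju_ju_{j+k}$. For $q\le1$, Eq. (5) gives

$$
r\le0.228,\quad r_j\le\frac{1.12\,r}{j^2},\quad u_0^2\ge0.905,\quad w\le0.0471,\quad b\equiv2\sum_{p\ge1}A_{2p}\le0.15. \tag{7}
$$

The triangular lattice is $\gamma_L=i^{L^2}$, that is, $1,i,1,i,\dots$ Let $M_0$ be its matrix (3). The elements with odd $k$ vanish under $j\to-j-k$, and those with even $k$ equal $A_k$. Thus $\|M_0-1\|\le b$. By (4), it suffices to show that

$$
\mathrm{tr}\ln(\tau+M)\le\mathrm{tr}\ln(\tau+M_0)\qquad\text{for all }\tau>0\text{ when }\langle\rho\rangle=1, \tag{8}
$$

with equality only for the triangular lattice. Any other amplitude is absorbed by rescaling $\tau$.

To measure the distance from this lattice, write $\gamma_L=a_Le_L$ with $a_L\ge0$ and $|e_L|=1$. Define

$$
\zeta_L=e_L\bar e_{L+1},\quad d_L=|\zeta_L+\zeta_{L+1}|,\quad \eta_L=\max(1-\rho_L,0),\quad \xi_L=\max(\rho_L-1,0),
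$$

and $h_L=\xi_L\min(\xi_L,\frac12)$. Let $P=\langle\eta^2\rangle$, $Q=\langle h\rangle$ and $D=\langle d^2\rangle$. These three numbers vanish together only if $\gamma_L=e^{i(\varphi+\varphi'L)}i^{L^2}$, which is the triangular lattice translated along the chains. With a prime denoting a second site, and for $0\le\kappa\le1$, we have

$$
\begin{gathered}
\kappa\xi\le\kappa^2/8+2h,\qquad (a-1)^2\le\eta^2+2h,\\
-\eta-\eta'\le aa'-1\le(\xi+\xi')/2,\qquad aa'\ge\tfrac{27}{32}(1-\eta^2-\eta'^2).
\end{gathered} \tag{9}
$$

The first inequality follows by completing a square when $\xi\le1/2$, and from $2h=\xi$ otherwise. The last follows from $(1-\eta)(1+\eta)^2\le32/27$.

The phases $\zeta_L$ can drift slowly at little cost, so we compare $M$ with a copy of $M_0$ that follows them. Put $z_L=\zeta_L\zeta_{L+1}$ and choose a diagonal unitary $U$ with $U_l\bar U_{l+4}=z_{l+1}$. The matrices $M_1=UM_0U^\dagger$ and $R=\tau+M_1$ are periodic, and $\mathrm{tr}\ln R=\mathrm{tr}\ln(\tau+M_0)$. Set $\Lambda=1.15\ge\|M_1\|$. Let $Y$ be the Hermitian matrix whose only nonzero elements on or above the diagonal are

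$$
Y_{ll}=\tfrac12\min(\rho_l-1,\tfrac12),\qquad Y_{l,l+2}=0.3\,r\,(\zeta_l+\zeta_{l+1}).
$$

Since $Y\le\frac14+1.2r$, the matrix $Z=R^{1/2}YR^{1/2}/(\tau+\Lambda)^2$ satisfies $Z\le0.46$. On this range $-Z-\ln(1-Z)\le\frac34Z^2$. Moreover $\mathrm{tr}Z^2\le\mathrm{tr}Y^2/(\tau+\Lambda)^2$.

For positive matrices, $\mathrm{tr}\ln X\le\mathrm{tr}(WX-1-\ln W)$. We apply this to $X=\tau+M$ and $W=R^{-1/2}(1-Z)R^{-1/2}=R^{-1}-Y/(\tau+\Lambda)^2$, and obtain

$$
(\tau+\Lambda)^2\,\mathrm{tr}[\ln(\tau+M)-\ln R]\le(\tau+\Lambda)^2\,\mathrm{tr}R^{-1}(M-M_1)-\mathrm{tr}Y(M-M_1)+\tfrac34\mathrm{tr}Y^2. \tag{10}
$$

Consider the first term on the right. The nonzero elements of $(\tau+\Lambda)^2R^{-1}$ have the form $K_pU_l\bar U_{l+4p}$ with $K_p$ real. Expanding $R^{-1}$ in powers of $M_1-1$ gives

$$
\sum_{p\ge1}|K_p|\le\frac{\Lambda^2b}{2(1-b)}\le0.117.
$$

Because $\langle\rho\rangle=1$, the diagonal does not contribute, and the term equals $-\sum_{p\ge1}K_pS_p$ with

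$$
S_p=\sum_ju_ju_{j+2p}\big\langle|\gamma_{l-j}-U_l\bar U_{l+4p}\,\gamma_{l-j+2p}|^2\big\rangle.
$$

Each squared modulus is $(a-a')^2+aa'\chi^2$, where

$$
\chi=\Big|\prod_{i=0}^{p-1}z_{l-j+2i}-\prod_{i=0}^{p-1}z_{l+4i+1}\Big|\le2.
$$

From $|z_L-z_{L+1}|\le d_L+d_{L+1}$ we get $\langle\chi^2\rangle\le4\nu^2D$, with $\nu=\sum_{i=0}^{p-1}|j+2i+1|$. By (9), $\langle(a-a')^2\rangle\le4P+8Q$ and $\langle aa'\chi^2\rangle\le\frac92\nu^2D+8Q$. The latter average vanishes when $\nu=0$.

For $p=1$, Eq. (7) bounds the sums of $u_ju_{j+2p}$ over all $j$, over $j$ with $\nu\ne0$, and with weight $\nu^2$ by $1.57w$, $0.57w$ and $0.58w$ respectively. For $p\ge2$ all three sums are below $0.2w$, since $u_j\le u_0(1.12r)^{|j|}/(|j|!)^2$ and $\nu\le p\max(p,|j+p|)$. Thus $S_p\le w(6.28P+17.12Q+2.61D)$ for every $p$, and

$$
(\tau+\Lambda)^2\,\mathrm{tr}R^{-1}(M-M_1)\le0.035P+0.095Q+0.306\,wD. \tag{11}
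$$

The diagonal of $Y$ contributes $\sum_ju_j^2\langle Y_{ll}(\rho_{l-j}-1)\rangle$ to the second trace in (10). The average is $(P+Q)/2$ for $j=0$. For $j\ne0$ we use

$$
2Y_{ll}(\rho'-1)\ge-\eta\xi'-\min(\xi,\tfrac12)\eta'\ge-(\eta^2/8+2h')-(\eta'^2/4+h).
$$

The diagonal contribution is therefore at least $0.434P+0.31Q$.

With $B_L=a_La_{L+1}$, the off-diagonal contribution is

$$
0.6\,r\sum_{j\ge0}u_ju_{j+1}\,\mathrm{Re}\big\langle(\bar\zeta_l+\bar\zeta_{l+1})(B_{l-j}\zeta_{l-j}+B_{l+1+j}\zeta_{l+1+j})\big\rangle.
$$

For $j=0$ the real part equals $\langle d_l^2(B_l+B_{l+1})\rangle/2$, which is at least $\frac{27}{32}(D-8P)$ by (9) and $d\le2$. For $j\ge1$, note that $\zeta_{l-j}+\zeta_{l+1+j}$ is an alternating sum of $2j+1$ terms $\zeta_i+\zeta_{i+1}$. Also, (9) gives $\langle d\,|B-1|\rangle\le\frac9{16}D+2P+4Q$ for any relative shift of $d$ and $B$. The average is thus bounded in modulus by $(2j+\frac{17}8)D+4P+8Q$. By (7), the weights $u_ju_{j+1}/u_0u_1$ are at most $0.0146$ for $j=1$ and $3\times10^{-5}$ for $j=2$, and then fall faster still. The off-diagonal contribution is at least $0.6w(0.78D-6.81P-0.12Q)$. Altogether,

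$$
\mathrm{tr}Y(M-M_1)\ge0.241P+0.306Q+0.468\,wD,\qquad \tfrac34\mathrm{tr}Y^2\le0.188(P+Q)+0.15\,wD. \tag{12}
$$

Inserting (11) and (12) in (10), we arrive at

$$
\mathrm{tr}\ln(\tau+M_0)-\mathrm{tr}\ln(\tau+M)\ge\frac{P+Q+wD}{100\,(\tau+\Lambda)^2}. \tag{13}
$$

This proves (8) and hence (i). The comparison holds for each $\omega$ and $\epsilon$ separately, so it also covers $T=0$.

We turn to (ii). Near $T_c$, the minimum of (4) over the amplitude is proportional to $-(T_c-T)^2/\beta$, where $\beta=\mathrm{tr}M^2$ at $\langle\rho\rangle=1$. From (3),

$$
\beta=\sum_{k,m\in\mathbb Z}C_{km}I_{km},\qquad C_{km}=\sum_ju_ju_{j+k}u_{j+m}u_{j+k+m},\qquad I_{km}=\mathrm{Re}\langle\gamma_L\bar\gamma_{L+k}\bar\gamma_{L+m}\gamma_{L+k+m}\rangle. \tag{14}
$$

Both arrays are symmetric, and even in each index. The rectangular lattice has $\gamma_L=\sqrt2$ on every other site and $0$ elsewhere, and its unit cell is $(\pi/2G)\times2c$. It gives $I_{km}=2$ when both indices are even and $I_{km}=0$ otherwise. We call its parameter $\beta_R$, and introduce

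$$
\delta_1=I_{10}=\langle\rho_L\rho_{L+1}\rangle,\qquad \delta_2=\langle(\rho_L+\rho_{L+1}-2)^2\rangle,\qquad \delta_3=I_{20}-I_{22}.
$$

The difference $I_{k0}-I_{km}$ is half the mean square change of $\gamma_L\bar\gamma_{L+k}$ under $L\to L+m$. The Cauchy-Schwarz and triangle inequalities then give, for integer $p$,

$$
|I_{km}|\le I_{k0},\qquad I_{k0}-I_{k,pm}\le p^2(I_{k0}-I_{km}). \tag{15}
$$

All three $\delta_i$ are nonnegative. If $\delta_1=\delta_2=0$, then $\rho_L$ alternates between $2$ and $0$. If also $\delta_3=0$, the phase is linear in $L$, and the state is the rectangular lattice.

As in linear programming bounds for packings [9], we use the positivity of the structure factor: $I_{k0}=1+\int\cos k\theta\,d\sigma(\theta)$ with $d\sigma\ge0$. Then $\delta_2=2\int(1+\cos\theta)\,d\sigma$ and $I_{00}=2-\delta_1+\delta_2/2$. The inequality $1-(-1)^k\cos k\theta\le k^2(1+\cos\theta)$ gives

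$$
I_{k0}\le\delta_1+\tfrac12(k^2-1)\delta_2\quad(k\text{ odd}),\qquad -\tfrac12(k^2-1)\delta_2\le I_{k0}-2+\delta_1\le\tfrac12\delta_2\quad(k\text{ even}). \tag{16}
$$

For even $k,m\ge2$, we combine (15) and (16) with $I_{k2}=I_{2k}$. This yields $I_{k0}-I_{km}\le\frac14m^2(2\delta_2+\frac14k^2\delta_3)$, and therefore

$$
|I_{km}-2|\le\tfrac1{16}k^2m^2(\delta_1+4\delta_2+\delta_3). \tag{17}
$$

Let us measure $u_j$ in units of $u_{1/2}$, so that $u_{1/2},u_{3/2},u_{5/2},\dots=1,-r,s,\dots$ with alternating signs. For $0.81\le q\le25/16$, Eq. (6) gives

$$
q/8\le r\le0.234,\qquad q/25\le s/r\le0.0711,\qquad |u_{7/2}|\le0.00057,\qquad r_j\le0.021\quad(j\ge9/2).
$$

We split $\beta-\beta_R$ into six groups of terms, counting sign changes and transpositions of $(k,m)$.

1. The term $(0,0)$, with $2\le C_{00}\le2.01$, is at least $\delta_2-2.01\delta_1$.

2. The terms $(k,0)$ with $k\ne0$ have $C_{k0}\ge0$. Odd $k$ give at least $4C_{10}\delta_1\ge(4+8r^2)\delta_1$. For even $k$ we have $C_{20}=2r^2+2s^2+\cdots$ and $C_{40}\le3.2\times10^{-5}$, and (16) gives at least $-(8r^2+0.003)\delta_1-0.662\delta_2$.

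3. For $(1,1)$ and $(1,2)$ we have $C_{11}=-2r+2r^2s+\cdots\ge-2r$ and $C_{12}=r^2-2rs+\cdots\ge0.85r^2$, while $C_{11}+8C_{12}<0$. By (15), $I_{12}\ge4I_{11}-3\delta_1$ and $I_{11}\le\delta_1$. Hence $4C_{11}I_{11}+8C_{12}I_{12}\ge(4C_{11}+8C_{12})\delta_1\ge(-8r+6.8r^2)\delta_1$.

4. The other terms with an odd index have $|C_{13}|\le0.0019$, $|C_{23}|\le0.00035$ and $|C_{14}|,|C_{33}|\le2\times10^{-5}$, the rest being below $10^{-6}$ and decaying factorially. We use (15) and (16) with $k$ the smallest odd index. The sum is at least $-0.02\delta_1-0.012\delta_2$.

5. The coefficient $C_{22}=-2rs+\cdots$ lies between $-0.008$ and $-0.0006$. Its contribution $4|C_{22}|(2-I_{20}+\delta_3)$ is at least $0.0024\delta_3-0.016\delta_2$ by (16).

6. The remaining even terms are led by $|C_{24}|\le4.6\times10^{-6}$ and satisfy $\sum k^2m^2|C_{km}|\le0.003$. By (17), they give at least $-0.0002(\delta_1+4\delta_2+\delta_3)$.

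The total coefficient of $\delta_1$ exceeds $1.96-8r+6.8r^2>0.4$. Restoring the normalization,

$$
\beta-\beta_R\ge u_{1/2}^4\,(0.4\,\delta_1+0.3\,\delta_2+0.002\,\delta_3), \tag{18}
$$

which proves (ii). The triangular lattice $N=4$ has $\delta_3=4$, and its excess over $\beta_R$ is $32\,rs\,u_{1/2}^4$ to leading order in the ratios $r_j$. The preference for the rectangular lattice comes from the opposite signs of $u_{3/2}$ and $u_{5/2}$.

To obtain the thermodynamics and the spectrum, consider a lattice with $N=2N'$ and $\gamma_L=\Delta\sqrt{N'}e^{i\varphi p^2}$ at $L=L_0+pN'$, the other $\gamma_L$ being zero. It is rectangular for $\varphi=0$ and triangular for $\varphi=\pi/2$. The element of $\hat\Delta$ with $L=L_0+pN'$ and relative index $j+p'N'$ has row and column labels fixed by $p+p'$ and $p-p'$. Since $p^2=\frac12(p+p')^2+\frac12(p-p')^2-p'^2$, row and column phases turn $\hat\Delta$ into a direct sum of convolutions. As in the magnetic Bloch representation of Ref. [3], the eigenvalues of $M$ are then $|\Delta_j(\vartheta)|^2$, with $j$ taken modulo $N'$ and

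$$
\Delta_j(\vartheta)=\Delta\sqrt{N'}\sum_pu_{j+pN'}\,e^{-i\varphi p^2+ip\vartheta}. \tag{19}
$$

For the state (i), we separate even and odd $p$ and put $\vartheta=2\theta$. For the state (ii), we put $\vartheta=4\theta$ and use $\sqrt2\,\mathrm{ce}_1(\theta)=2\,\mathrm{Re}[e^{i\theta}\sum_pu_{1/2+2p}e^{4ip\theta}]$. In both cases the quasi-particle energies are

$$
E=\pm\sqrt{\epsilon^2+\Delta^2\mathcal M_n(\theta)},\qquad \mathcal M_n(\theta)=\mathrm{ce}_n^2(\theta)+\mathrm{ce}_n^2(\theta+\pi/2). \tag{20}
$$

Denote averages over $\theta$ by an overline, so that $\overline{\mathcal M_n}=1$. In both phases, the specific heat jump divided by its BCS value is $1/\beta=1/\overline{\mathcal M_n^2}$. In the reentrant phase, (4) gives the amplitude at all temperatures:

$$
\ln\frac{T_c}T=\pi T\sum_\omega\overline{\mathcal M_0\left[\frac1{|\omega|}-\frac1{\sqrt{\omega^2+\Delta^2\mathcal M_0}}\right]}. \tag{21}
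$$

The right-hand side increases strictly with $\Delta$, so the solution is unique. By (i), no structural transition occurs within this channel on cooling. At $T=0$,

$$
\Delta=1.764\,T_c\exp\!\big(-\tfrac12\overline{\mathcal M_0\ln\mathcal M_0}\big),\qquad F=-\tfrac12N(0)\Delta^2. \tag{22}
$$

The function $\mathrm{ce}_0$ has no real zeros, and $\mathrm{ce}_1$ vanishes only at $\pi/2$ modulo $\pi$. Both spectra (20) are therefore fully gapped. In the reentrant phase $\mathcal M_0=1+2\sum_{p\ge1}A_{2p}\cos4p\theta$, and (7) gives $A_2>\sum_{p\ge2}p^2A_{2p}$. The minimum is thus at $\theta=\pi/4$, and the smallest excitation energy is $\sqrt2\,\Delta\,\mathrm{ce}_0(\pi/4)$. At high field $A_2\simeq3\tilde t^4/32$, so that $\beta\simeq1+9\tilde t^8/512$. The gap then varies by $3\tilde t^4\Delta/16$ across the zone, which is smaller than the estimate of order $\tilde t^2$ given in Ref. [3].

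Finally, let $n$ and $\tilde t$ be arbitrary, and suppose that $N'+n$ is even. The branch $j=N'/2$ then exists. Pairing $p$ with $-1-p$ in (19) gives

$$
|\Delta_{N'/2}(\vartheta)|=2\Delta\sqrt{N'}\,\Big|\sum_{\nu=1/2,3/2,\dots}u_{\nu N'}\,e^{-i\varphi\nu^2}\cos\nu(\vartheta+\varphi)\Big|. \tag{23}
$$

Every term vanishes at $\vartheta=\pi-\varphi$, which completes the proof of (iii). This is the classical zero of the Zak transform of an even function, and analogous nodes are known for vortex lattices in Landau levels [10]. Ref. [3] found that the best period switches from $N=4$ to $N=6$ before the end of the $n=1$ phase. Equation (23) shows that this $N=6$ state is gapless, whatever the shape of its unit cell.

In conclusion, the variational state proposed for the reentrant phase is the exact minimum of the free energy (4) down to zero temperature. The triangular lattice does not continue into the next phase, where a rectangular lattice replaces it near $T_c$. We have not determined the minimum for $\tilde t>5/4$, nor in the $n=1$ phase far below $T_c$. Screening, the Zeeman term and corrections to the QLA also lie outside these proofs.

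---

[1] A. G. Lebed', JETP Lett. **44**, 114 (1986); L. I. Burlachkov, L. P. Gor'kov and A. G. Lebed', Europhys. Lett. **4**, 941 (1987).

[2] N. Dupuis, G. Montambaux and C. A. R. Sá de Melo, Phys. Rev. Lett. **70**, 2613 (1993); N. Dupuis and G. Montambaux, Phys. Rev. B **49**, 8993 (1994).

[3] N. Dupuis, Phys. Rev. B **50**, 9607 (1994), cond-mat/9404073.

[4] N. Dupuis, J. Phys. I France **5**, 1577 (1995), cond-mat/9412071. For a review, see N. Dupuis, cond-mat/9908020.

[5] A. E. Koshelev and M. J. W. Dodgson, *Josephson vortex lattice in layered superconductors*, arXiv:1304.6735.

[6] C. D. Vaccarella and C. A. R. Sá de Melo, cond-mat/0011207.

[7] OpenAI, *Universal optimality of the triangular lattice*, preprint (2026); G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.

[8] *NIST Digital Library of Mathematical Functions*, §10.22 (Neumann's formula), §28.4 (recurrences) and §28.10 (integral equations).

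[9] H. Cohn and N. Elkies, Ann. Math. **157**, 689 (2003).

[10] A. J. E. M. Janssen, Philips J. Res. **43**, 23 (1988); S. Dukan and Z. Tešanović, Phys. Rev. B **49**, 13017 (1994).
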